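\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ZF}{{\rm ZF}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\DC}{{\rm DC}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\RO}{{\rm RO}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\last}{{\rm last}}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{}^{\frown}}

\numberwithin{equation}{section}

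\begin{document}

\title[The polarized partition property]{On the consistency strength of the
polarized partition property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bounded polarized partition property says that every finite coloring of an
infinite product of sufficiently large finite sets is constant on a subproduct
whose factors have prescribed sizes. We show that no inaccessible cardinal is
needed for its consistency with $\ZF+\DC$. Moreover, it can be obtained together
with $\DC_\kappa$ for any given $\kappa$. For this we introduce a class of ccc
forcing notions, equipped with filters on $\omega_1$, which can be amalgamated
over suitable random reals.
\end{abstract}

\maketitle

\section{Introduction}

We deal with an instance of the following problem, which goes back to Solovay's
work on the measure problem.

\begin{problem}
Which regularity properties can hold for all sets of reals without an
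inaccessible cardinal, and how much choice do they tolerate?
\end{problem}

Starting from an inaccessible cardinal, Solovay \cite{So} built a model of
$\ZF+\DC$ in which all sets of reals are Lebesgue measurable and have the Baire
property. Mathias \cite{Ma} showed that they also have the Ramsey property
there. Shelah \cite{Sh176} proved that the inaccessible can be removed for the
Baire property but not for measurability. He also showed that measurability of
all sets is refuted by $\DC_{\omega_1}$.

The property we consider comes from Ramsey theory. Given $r<\omega$ and sequences
$\bar n=\langle n_i:i<\omega\rangle$, $\bar m=\langle m_i:i<\omega\rangle$ of
positive integers, write
\[
\bar n\rightarrow(\bar m)_r
\]
if for every $f:\prod_{i<\omega}n_i\to r$ there are $H_i\subseteq n_i$ with
$|H_i|=m_i$ such that $f$ is constant on $\prod_{i<\omega}H_i$. The
\emph{bounded polarized partition property} is the statement that for all $r$
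and $\bar m$ there is an $\bar n$ with $\bar n\rightarrow(\bar m)_r$. It implies
the \emph{polarized partition property}, in which every $n_i$ is replaced by
$\omega$. Both contradict the axiom of choice.

Relations of this kind were studied by Di Prisco and Henle \cite{DH1}. The
bounded relation holds for Borel colorings, see Di Prisco, Llopis and Todorcevic
\cite{DLT}. Di Prisco and Todorcevic \cite{DT} extended it to analytic colorings,
and showed from a large cardinal hypothesis that the polarized partition property
does not imply the Ramsey property. There is a version for submeasures, due to
Shelah and Zapletal \cite{SZ}, and a density version, due to Todorcevic and Tyros
\cite{TT}. Brendle and Khomskii \cite{BK} investigated the $\Delta^1_2$ and
$\Sigma^1_2$ levels, where the relations become independent of $\ZFC$.

For measurable colorings the bounded relation follows from a Fubini argument, so
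it holds for all colorings in Solovay's model. Di Prisco and Henle \cite{DH2}
point out that, of the partition properties of the reals which hold in that model,
only some are known to be consistent relative to $\ZF$ alone. As far as we know,
every model of the bounded polarized partition property in the literature uses at
least an inaccessible cardinal, and none satisfies $\DC_{\omega_1}$.

\begin{question}\label{q}
Is an inaccessible cardinal needed for the consistency of ``$\ZF+\DC+$the bounded
polarized partition property''? Is this property, or even its unbounded version,
consistent with $\DC_{\omega_1}$?
\end{question}

We answer both parts. In fact we get homogeneous sets whose densities are bounded
from below.

\begin{theorem}\label{t1}
$(\ZFC)$ Let $\kappa$ be an infinite cardinal. There is a forcing extension,
preserving all cardinals $\le\kappa^+$, which has an inner model of
$\ZF+\DC_\kappa$ containing all its reals and satisfying the following.

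For every $r\geq1$, every sequence $\bar n$ of integers $n_i\geq 2$ and every
$f:\prod_{i<\omega}n_i\to r$, there are $H_i\subseteq n_i$ with
$|H_i|\geq \eps_in_i/2$ such that $f$ is constant on $\prod_{i<\omega}H_i$. Here
$\eps_i$ is the positive rational defined in \eqref{constants}, and it depends
only on $r,n_0,\dots,n_{i-1}$.
\end{theorem}

\begin{theorem}\label{t2}
The theory ``$\ZF+\DC_{\omega_1}+$the bounded polarized partition property'' is
equiconsistent with $\ZF$.
\end{theorem}

The plan is to add a product $\prod_iH_i$ all of whose members are random reals,
and to make the final model so homogeneous that the color of such a member is
decided by a Borel set. Homogeneity comes from amalgamation, as in \cite{Sh176}.
One cannot hope to amalgamate over all random reals, since that would make all
sets measurable. We therefore let our forcing notions carry filters on $\omega_1$
which witness the ccc, and we amalgamate only when the two sides induce the same
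filters on their common part. This is done in Section \ref{class}. The main point,
proved in Section \ref{product}, is that all members of $\prod_iH_i$, including
those added later, induce these filters by one and the same rule. The model is
built in Section \ref{model}.

Several ingredients have earlier sources. The use of convergent sequences of
conditions to control an amalgam comes from the sweet forcing notions of Shelah
\cite{Sh176} and Stern \cite{St}. Filters are carried along a ccc iteration, for a
different purpose, in \cite{GMS}. Forcing with a class of forcing notions in order
to obtain homogeneity is discussed in \cite{Sh1257}, where $\DC_{\omega_1}$ is
obtained together with regularity modulo an ideal closed under unions of size
$\aleph_1$. The forcing of Section \ref{product} is related to the forcing for a
perfect set of random reals in \cite{BJ}, and the Fubini arguments used there are
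of the kind found in \cite{TT}.

Since we work with Boolean algebras, $q\leq p$ means that $q$ is stronger than
$p$. The completion of a forcing notion $P$ is denoted by $\RO(P)$. Borel sets are
reinterpreted in larger models through their codes.

\section{An amalgamation class of ccc forcing notions}\label{class}

In this section we define filtered algebras, and show that they admit amalgams
and limits of chains. Fix a cardinal $\kappa\geq\aleph_1$ with
$\kappa^{\aleph_0}=\kappa$. Throughout, $\omega_1$ means $\omega_1^V$.

\begin{notation}
Let $\mathcal S$ be the set of countable elementary submodels of
$(H(\kappa^+),\in)$. ``For almost all $M$'' means for all $M$ in some club subset
of $\mathcal S$. For $M\in\mathcal S$ let $\delta_M=M\cap\omega_1$, and let
$\mathcal D_M$ be the filter on $\omega_1$ generated by the cocountable sets and
the sets $Z\in M$ with $\delta_M\in Z\subseteq\omega_1$. Every such $Z$ is
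uncountable, so $\mathcal D_M$ is proper. These objects are always computed in
$V$.
\end{notation}

\begin{definition}\label{filtered}
A \emph{filtered algebra} is a complete Boolean algebra $B$ of size at most
$\kappa$, together with $B$-names $\langle\dot\F^B_M:M\in\mathcal S\rangle$, such
that:
\begin{enumerate}
\item[(F1)] For every $M\in\mathcal S$ it is forced that $\dot\F^B_M$ is a filter
on $\omega_1$ and $\dot\F^B_M\cap V=\mathcal D_M$.
\item[(F2)] For every sequence $\langle p_\beta:\beta<\omega_1\rangle$ of elements
of $B$, for almost all $M$,
\[
p_{\delta_M}\Vdash\{\beta<\omega_1:p_\beta\in\dot G\}\in\dot\F^B_M .
\]
\end{enumerate}
\end{definition}

In (F2) we allow $p_\beta=0$, and $0$ forces everything. Names which are forced
to be equal are identified, and we omit the dot for the value of a name.

\begin{lemma}\label{dense}
Let $P$ be a forcing notion of size at most $\kappa$, with names $\dot\F_M$ which
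satisfy {\rm (F1)}, and which satisfy {\rm (F2)} for sequences from $P$. Then $P$
is ccc and $\RO(P)$ is a filtered algebra. In particular, every filtered algebra
is ccc.
\end{lemma}

\begin{proof}
Given $\langle p_\beta:\beta<\omega_1\rangle$ in $P$, take $M$ as in (F2). By
(F1), all members of $\F_M$ are infinite. So $p_{\delta_M}$ is compatible with
$p_\beta$ for some $\beta\neq\delta_M$. Thus $P$ is ccc, and
$|\RO(P)|\leq\kappa^{\aleph_0}=\kappa$.

Now let $p_\beta\in\RO(P)$ for $\beta<\omega_1$, and let
$Z=\{\beta:p_\beta\neq0\}$. Choose $p_{\beta,n}\in P$ such that
$p_\beta=\bigvee_{n<\omega}p_{\beta,n}$ whenever $\beta\in Z$. For almost all $M$
we have $Z\in M$, and the conclusion of (F2) holds for each of the sequences
$\langle p_{\beta,n}:\beta<\omega_1\rangle$. Fix such an $M$ and a generic $G$
containing $p_{\delta_M}$. Then $Z\in\mathcal D_M$, and $p_{\delta_M,n}\in G$ for
some $n$. Hence
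\[
\{\beta:p_\beta\in G\}\supseteq Z\cap\{\beta:p_{\beta,n}\in G\}\in\F_M. \qedhere
\]
\end{proof}

\begin{definition}
Let $B$ be a filtered algebra, and let $C$ be a complete Boolean algebra with a
family of names $\langle\dot\F^C_M:M\in\mathcal S\rangle$. We do not require $C$
to be filtered.
\begin{enumerate}
\item A complete homomorphism $e:C\to B$, not necessarily injective, is
\emph{exact} if for every $M\in\mathcal S$ and every generic $G\subseteq B$,
letting $G_C=e^{-1}[G]$,
\[
\dot\F^B_M[G]\cap V[G_C]=\dot\F^C_M[G_C].
\]
\item For $b\in B$, let $\pi_e(b)$ be the least $c\in C$ with $b\leq e(c)$.
\item For filtered algebras, $B\sqsubseteq B'$ means that $B$ is a complete
subalgebra of $B'$ and the inclusion is exact.
\end{enumerate}
\end{definition}

A composition of exact maps is exact. The two-element algebra $\mathbf 2$, with the
filters $\mathcal D_M$, is filtered, and (F1) says that the map $\mathbf 2\to B$
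is exact.

\begin{lemma}\label{amalgam}
For $l<2$, let $B_l$ be a filtered algebra, $e_l:C\to B_l$ an exact map and
$b_l\in B_l$. Assume $\pi_{e_0}(b_0)\wedge\pi_{e_1}(b_1)\neq0$. Then there are a
filtered algebra $D$, injective exact maps $i_l:B_l\to D$ and a nonzero
$d\leq i_0(b_0)\wedge i_1(b_1)$ such that
\[
d\wedge i_0(e_0(c))=d\wedge i_1(e_1(c))\quad\text{for all }c\in C.
\]
\end{lemma}

\begin{proof}
Let
\[
P=\{(p^0,p^1)\in B_0\times B_1:\pi_{e_0}(p^0)\wedge\pi_{e_1}(p^1)\neq0\},
\]
ordered coordinatewise. This is the usual amalgam, see \cite{Sh176,JR}. Forcing
with $P$ amounts to adding a generic $G_C\subseteq C$ which contains
$\pi_{e_0}(1)\wedge\pi_{e_1}(1)$, and then forcing over $V[G_C]$ with
$Q_0\times Q_1$, where $Q_l=\{p\in B_l:\pi_{e_l}(p)\in G_C\}$. It yields generic
filters $G_l\subseteq B_l$ with $e_l^{-1}[G_l]=G_C$, and $(p^0,p^1)$ belongs to
the generic filter of $P$ iff $p^0\in G_0$ and $p^1\in G_1$.

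Let $\F^l_M=\dot\F^{B_l}_M[G_l]$. Let $\F_M$ consist of the subsets of $\omega_1$
in $V[G_0][G_1]$ which include $F_0\cap F_1$ for some $F_0\in\F^0_M$ and
$F_1\in\F^1_M$.

\begin{claim}
$\F_M\cap V[G_l]=\F^l_M$ for $l<2$.
\end{claim}

\begin{proof}
By symmetry let $l=0$. Suppose that $Y\in V[G_0]$ and $F_0\cap F_1\subseteq Y$,
with $F_0,F_1$ as above. Take a $Q_1$-name $\dot F_1\in V[G_C]$ for $F_1$. As
$G_1$ is $Q_1$-generic over $V[G_0]$, some $p\in G_1$ forces over $V[G_0]$ that
$F_0\cap\dot F_1\subseteq Y$. Let
\[
F^*=\{\beta:\text{some extension of $p$ in $Q_1$ forces }\beta\in\dot F_1\}.
\]
Then $F^*\in V[G_C]$ and $F_0\cap F^*\subseteq Y$. Also $F_1\subseteq F^*$. Since
$e_0$ and $e_1$ are exact,
\[
F^*\in\F^1_M\cap V[G_C]=\F^0_M\cap V[G_C].
\]
Hence $Y\in\F^0_M$. The other inclusion is trivial.
\end{proof}

The claim gives (F1) for $P$. Clause (F2) for a sequence
$\langle(p^0_\beta,p^1_\beta):\beta<\omega_1\rangle$ from $P$ follows by applying
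(F2) to the two coordinates and intersecting. By Lemma \ref{dense}, $D'=\RO(P)$ is
filtered. By the claim, the natural maps $i'_l:B_l\to D'$ are exact, and clearly
$i'_0\circ e_0=i'_1\circ e_1$.

These maps need not be injective. To correct this, apply the same construction
with $\mathbf 2$ in place of $C$. It gives a filtered algebra $D''$ and injective
exact maps $i''_l:B_l\to D''$. Let $D$ be the product Boolean algebra
$D'\times D''$. A generic filter for $D$ is a generic filter for one of the two
factors, and we use the filters of that factor. Then $D$ is filtered, and
$i_l=(i'_l,i''_l)$ and $d=((b_0,b_1),0)$ are as required.
\end{proof}

\begin{definition}
A \emph{chain} is a sequence $\langle B_\xi:\xi<\gamma\rangle$ of filtered
algebras such that $B_\xi\sqsubseteq B_\eta$ for $\xi<\eta<\gamma$, and
$\bigcup_{\xi<\eta}B_\xi$ is dense in $B_\eta$ for every limit $\eta<\gamma$.
\end{definition}

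\begin{lemma}\label{limit}
If $\gamma<\kappa^+$ is a limit ordinal, then every chain of length $\gamma$
extends to a chain of length $\gamma+1$.
\end{lemma}

\begin{proof}
Let $P=\bigcup_{\xi<\gamma}B_\xi\setminus\{0\}$ and $B_\gamma=\RO(P)$. Each $B_\xi$
is a complete subalgebra of $B_\gamma$, and we may assume that
$P\in H(\kappa^+)$. For a generic $G$ let $G_\xi=G\cap B_\xi$ and
$\F^\xi_M=\dot\F^{B_\xi}_M[G_\xi]$. Let $\F^{<\gamma}_M$ be the filter generated
in $V[G]$ by the increasing union $\bigcup_{\xi<\gamma}\F^\xi_M$. As the
inclusions are exact, $\F^{<\gamma}_M\cap V[G_\xi]=\F^\xi_M$ for all $\xi<\gamma$.

{\bf Case I. $\cf(\gamma)\neq\omega_1$.} Put $\F^\gamma_M=\F^{<\gamma}_M$. Given
$\langle p_\beta:\beta<\omega_1\rangle$ in $P$, there are $\xi_n<\gamma$, for
$n<\omega$, such that each $p_\beta$ lies in some $B_{\xi_n}$. For each $n$,
replace the terms outside $B_{\xi_n}$ by $0$ and apply (F2) in $B_{\xi_n}$.
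Intersecting countably many clubs, we get (F2) for the given sequence. Now use
Lemma \ref{dense}.

{\bf Case II. $\cf(\gamma)=\omega_1$.} Let $\langle\xi_\beta:\beta<\omega_1\rangle$
be increasing, continuous and cofinal in $\gamma$, and write
$B'_\beta=B_{\xi_\beta}$. Call $M\in\mathcal S$ \emph{good} if:
\begin{itemize}
\item the sequence of Boolean algebras $\langle B'_\beta:\beta<\omega_1\rangle$,
without the names for filters, belongs to $M$,
\item for every $\eta<\delta_M$ and every $\omega_1$-sequence from $B'_\eta$ which
belongs to $M$, the conclusion of (F2) holds for this sequence and $M$ in
$B'_\eta$.
\end{itemize}
By normality of the club filter, almost all $M$ are good. If $M$ is not good, put
$\F^\gamma_M=\F^{<\gamma}_M$. If $M$ is good, let $\F^\gamma_M$ be generated by
$\F^{<\gamma}_M$ and the sets
\[
Z(\bar p)=\{\beta:p_\beta\in G\},\quad\text{where }
\bar p\in M\cap(P\cup\{0\})^{\omega_1}\text{ and }p_{\delta_M}\in G.
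\]
These sets are closed under finite intersections. Clause (F2) for sequences from
$P$ is now immediate. By Lemma \ref{dense}, it remains to prove the following.

\begin{claim}
If $M$ is good and $\zeta<\gamma$, then $\F^\gamma_M\cap V[G_\zeta]=\F^\zeta_M$.
\end{claim}

\begin{proof}
Let $\delta=\delta_M$. Suppose that $Y\in V[G_\zeta]$ and
$F\cap Z(\bar p)\subseteq Y$, where $F\in\bigcup_{\xi<\gamma}\F^\xi_M$ and
$\bar p$ is as above. Let $p^*_\beta$ be the least element of $B'_\beta$ above
$p_\beta$. If $\beta$ is a limit ordinal, then by continuity and the ccc,
\[
p^*_\beta=\bigvee_{n<\omega}r_{\beta,n}\quad\text{for some }
r_{\beta,n}\in\bigcup_{\eta<\beta}B'_\eta .
\]
By elementarity we can take the array $\langle r_{\beta,n}\rangle$ in $M$. Since
$p^*_\delta\in G$, there are $n<\omega$ and $\eta<\delta$ with
$r_{\delta,n}\in G\cap B'_\eta$. Let $r_\beta=r_{\beta,n}$ if $\beta$ is a limit
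and $r_{\beta,n}\in B'_\eta$, and let $r_\beta=0$ otherwise. This sequence lies in
$M$, and $M$ is good, so
\[
R=\{\beta:r_\beta\in G\}\in\F^{\xi_\eta}_M .
\]

Choose $\xi<\gamma$ with $\xi\geq\zeta,\xi_\eta$, so large that $F$ and $Y$ have
$B_\xi$-names $\dot F$ and $\dot Y$, and some $q\in G_\xi$ forces in $P$ that
$\dot F\cap Z(\bar p)\subseteq\dot Y$. We show that
\[
F\cap R\cap\{\beta:\xi_\beta\geq\xi\}\subseteq Y .
\]
Otherwise take $\beta$ in the left side but not in $Y$, and take $q'\in G_\xi$
below $q\wedge r_\beta$ which forces $\beta\in\dot F\setminus\dot Y$. Then $q'$ is
a nonzero element of $B'_\beta$ below $p^*_\beta$, so $q'\wedge p_\beta\neq0$.
This condition extends $q$ and forces
$\beta\in(\dot F\cap Z(\bar p))\setminus\dot Y$, a contradiction.

Therefore $Y\in\F^\xi_M\cap V[G_\zeta]=\F^\zeta_M$.
\end{proof}

This proves Lemma \ref{limit}.
\end{proof}

\section{A forcing notion adding a product of random reals}\label{product}

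In this section we define the forcing which adds the homogeneous sets, and compute
the filters induced by the members of their product. Until Lemma \ref{step}, we
work in an arbitrary model $V_1$ of $\ZFC$.

Fix $r\geq1$ and integers $n_i\geq2$. Let $X_j=\prod_{i\geq j}n_i$ and $X=X_0$.
The product of the uniform probability measures on any of these spaces is denoted
by $\mu$. Let $N_j=n_0\cdots n_{j-1}$, with $N_0=1$, and define
\begin{equation}\label{constants}
\theta_0=\frac1r,\qquad
\eps_j=\frac{\theta_j^{\,j+2}}{(2j+2)^{N_j}},\qquad
\theta_{j+1}=\frac{\eps_j}{2^{n_j+1}} .
\end{equation}
Note that $\eps_j\leq\theta_j^{j+2}/2\leq\theta_j/2$. Call $H\subseteq n_j$
\emph{large} if $|H|\geq\eps_jn_j/2$.

A \emph{block at $j$} is a finite, possibly empty, sequence
$g=\langle g_i:j\leq i<j+|g|\rangle$ of nonempty sets $g_i\subseteq n_i$. For such
a $g$ and a Borel set $E\subseteq X_j$, let
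\[
E^g=\Big\{y\in X_{j+|g|}: s\cat y\in E\text{ for all }s\in\prod_i g_i\Big\}.
\]
Clearly $(E\cap E')^g=E^g\cap(E')^g$ and $(E^g)^{g'}=E^{g\cat g'}$.

\begin{definition}
Let $\Omega_j$ be the set of families $w=\langle w_g:g\text{ a block at }j\rangle$
with $w_g\in L^\infty(X_{j+|g|})$ and $0\leq w_g\leq1$. Order and multiplication
in $\Omega_j$ are coordinatewise.
\begin{enumerate}
\item The \emph{weak topology} on $\Omega_j$ is the product of the weak$^*$
topologies. It is compact and Hausdorff. The \emph{strong topology} is the product
of the $L^1$-norm topologies. It is second countable.
\item For a Borel set $E\subseteq X_j$ let $w(E)=\langle 1_{E^g}\rangle_g$. Let
$\W_j$ be the weak closure of the set of all $w(E)$. Its members are called
\emph{weights}. We write $\mathbf 1$ for $w(X_j)$.
\item The \emph{mass} of $w$ is $\|w\|=\int w_\emptyset\,d\mu$.
\item For a block $g$ at $j$, let
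$w/g=\langle w_{g\cat g'}\rangle_{g'}\in\Omega_{j+|g|}$.
\end{enumerate}
\end{definition}

The mass and the maps $w\mapsto w/g$ are continuous in both topologies.

\begin{lemma}\label{weights}
Let $w,w'\in\W_j$.
\begin{enumerate}
\item[(a)] $ww'\in\W_j$, and $w/g\in\W_{j+|g|}$ for every block $g$ at $j$.
\item[(b)] If $\|w\|\geq\eps_j$, then $\|w/\langle H\rangle\|\geq\theta_{j+1}$ for
some large $H\subseteq n_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). We have $w(E)w(E')=w(E\cap E')$ and $w(E)/g=w(E^g)$. Multiplication is weakly
continuous in each variable separately. So we may pass to the closure, one
variable at a time.

(b). Let $E\subseteq X_j$ be Borel, and for $y\in X_{j+1}$ put
$H(y)=\{a<n_j:\langle a\rangle\cat y\in E\}$. By Fubini's theorem,
\[
\mu(E)-\frac{\eps_j}2\leq\mu\{y:H(y)\text{ is large}\}
\leq\sum_{H\text{ large}}\mu\big(E^{\langle H\rangle}\big).
\]
By continuity, $\|w\|-\eps_j/2\leq\sum_{H\text{ large}}\|w/\langle H\rangle\|$ for
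every $w\in\W_j$. The sum has at most $2^{n_j}$ terms, and the result follows.
\end{proof}

\begin{definition}
The forcing notion $\A=\A(r,\bar n)$ is defined as follows.
\begin{enumerate}
\item A \emph{promise} is a pair $(h,w)$, where the \emph{trunk}
$h=\langle h_i:i<j\rangle$ is a finite sequence of large sets $h_i\subseteq n_i$,
and $w\in\W_j$.
\item For promises, $(h',w')\leq(h,w)$ iff $h'=h\cat g$ and $w'\leq w/g$ for some
block $g$.
\item $\A$ is the set of promises $(h,w)$ with $\|w\|\geq\theta_{|h|}$, with this
order.
\end{enumerate}
\end{definition}

The weakest condition is $(\emptyset,\mathbf 1)$. By Lemma \ref{weights}(b),
\begin{itemize}
\item[$(*)$] below every promise $(h,w)$ with $\|w\|\geq\eps_{|h|}$ there is a
condition with a longer trunk.
\end{itemize}
In particular, every condition has extensions with arbitrarily long trunks.

Let $K\subseteq\A$ be generic over $V_1$. The union of the trunks in $K$ is a
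sequence $\langle H_i:i<\omega\rangle$ of large sets. We say that $K$ \emph{keeps}
a promise if some member of $K$ lies below it.

\begin{lemma}\label{inside}
Let $E\subseteq X_j$ be a Borel set of $V_1$, and suppose that $K$ keeps
$(h,w(E))$. Then $\prod_{i\geq j}H_i\subseteq E$ holds in $V_1[K]$ and in all its
forcing extensions. Consequently, in any such model, every member of
$\prod_{i<\omega}H_i$ is random over $V_1$.
\end{lemma}

\begin{proof}
Suppose first that $E$ is closed. There are conditions $(h\cat g,v)\in K$ below
$(h,w(E))$ with $g$ arbitrarily long. For each of them
$0\neq v_\emptyset\leq1_{E^g}$, so $E^g\neq\emptyset$. Hence every finite initial
segment of a member of $\prod_{i\geq j}H_i$ extends to a member of $E$, which
suffices.

Now let $E$ be Borel, and let $(h\cat g,v)$ be any condition below $(h,w(E))$. As
$v_\emptyset\leq1_{E^g}$, there is a closed $E'\subseteq E^g$ with
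$\|v\cdot w(E')\|\geq\|v\|/2$. By $(*)$ there is a condition below
$(h\cat g,v\cdot w(E'))$. So, by genericity, $K$ keeps $(h\cat g,w(E'))$ for some
$g$ and some closed $E'\subseteq E^g$ in $V_1$. The conclusion follows from the
closed case, since the inclusion $(\prod_ig_i)\times E'\subseteq E$ is absolute.

Finally, if $E\subseteq X$ has measure one, then $w(E)=\mathbf 1$, so $K$ keeps
$(\emptyset,w(E))$.
\end{proof}

Now fix in $V_1$ a proper filter $\F$ on $\omega_1$. We extend it to $V_1[K]$.

\begin{definition}
A \emph{convergent family} is a triple
$(h,w,\langle w^\beta:\beta<\omega_1\rangle)\in V_1$ such that $(h,w)$ and all
$(h,w^\beta)$ are promises, and $w^\beta$ converges strongly to $w$ along $\F$.
Let $\F^K$ be the filter generated in $V_1[K]$ by $\F$ and the sets
\[
\{\beta:K\text{ keeps }(h,w^\beta)\},
\]
taken over all convergent families for which $K$ keeps $(h,w)$.
\end{definition}

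Thus strong convergence produces members of $\F^K$. The next lemma says that weak
convergence produces positive sets.

\begin{lemma}\label{positive}
In $V_1$, let $\U\supseteq\F$ be an ultrafilter, let $Z\in\U$, let
$\langle u^\beta:\beta<\omega_1\rangle$ be a sequence in $\W_j$, and let $u$ be its
weak limit along $\U$. If $K$ keeps $(h,u)$, then the set
\[
\{\beta\in Z:K\text{ keeps }(h,u^\beta)\}
\]
meets every member of $\F^K$. In particular, $\F^K\cap V_1=\F$.
\end{lemma}

\begin{proof}
Let $F\in\F$, and for $l<k$ let $(h^l,w^l,\langle w^{l,\beta}\rangle_\beta)$ be a
convergent family such that $K$ keeps $(h^l,w^l)$. Some $a\in K$ lies below
$(h,u)$ and all the $(h^l,w^l)$. It is enough to show that the following
conditions are dense below $a$: those which, for some $\beta\in Z\cap F$, lie
below $(h,u^\beta)$ and all the $(h^l,w^{l,\beta})$.

So let $(h^*,v)\leq a$ be a condition. We may assume that $m=|h^*|\geq k$. After
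applying the appropriate maps $w\mapsto w/g$, which preserve both kinds of limits,
we may also assume that $h$ and all the $h^l$ are equal to $h^*$. Then $v\leq u$,
and $v\leq w^l$ for $l<k$. Let
\[
v^\beta=v\cdot u^\beta\cdot\prod_{l<k}w^{l,\beta}\in\W_m .
\]
Along $\U$, the functions $v_\emptyset\prod_lw^{l,\beta}_\emptyset$ converge in
$L^1$-norm, and the uniformly bounded functions $u^\beta_\emptyset$ converge
weak$^*$. Using Jensen's inequality, we get
\[
\lim_{\U}\|v^\beta\|=\int v_\emptyset u_\emptyset\prod_{l<k}w^l_\emptyset\,d\mu
\geq\int v_\emptyset^{\,k+2}\,d\mu\geq\theta_m^{\,k+2}>\eps_m .
\]
Pick $\beta\in Z\cap F$ with $\|v^\beta\|\geq\eps_m$. By $(*)$ there is a
condition below $(h^*,v^\beta)$, and it is as required.

For the last assertion, let $Y\in V_1$ be a subset of $\omega_1$ which is not in
$\F$. Take $\U\supseteq\F$ containing $Z=\omega_1\setminus Y$, and take
$h=\emptyset$ and $u^\beta=\mathbf 1$. Then $Z$ meets every member of $\F^K$, so
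$Y\notin\F^K$.
\end{proof}

\begin{definition}\label{Fz}
Let $z\in X$ be random over $V_1$. Let $\F^z$ be the set of all
$Y\subseteq\omega_1$ in $V_1[z]$ for which there are, in $V_1$, a Borel set
$D\subseteq X$ and a sequence $\langle E_\beta:\beta<\omega_1\rangle$ of Borel
subsets of $X$ such that
\[
z\in D,\qquad \lim_{\F}\mu(D\cap E_\beta)=0,\qquad
\{\beta:z\notin E_\beta\}\subseteq Y .
\]
\end{definition}

This definition does not mention $K$. The following lemma is the heart of the
proof.

\begin{lemma}\label{trace}
Let $V_2$ be a forcing extension of $V_1[K]$, and let $\mathcal G$ be a filter on
$\omega_1$ in $V_2$ with $\mathcal G\cap V_1[K]=\F^K$. Then for every
$z\in\prod_{i<\omega}H_i$ in $V_2$,
\[
\mathcal G\cap V_1[z]=\F^z .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{inside}, $z$ is random over $V_1$.

Suppose first that $Y\in\F^z$, as witnessed by $D$ and $\langle E_\beta\rangle$.
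Let $E'_\beta=X\setminus(D\cap E_\beta)$. For every block $g$ at $0$,
\[
1-\mu\big((E'_\beta)^g\big)\leq N_{|g|}\cdot\mu(D\cap E_\beta).
\]
So $w(E'_\beta)$ converges strongly to $\mathbf 1$ along $\F$, and therefore
\[
F=\{\beta:K\text{ keeps }(\emptyset,w(E'_\beta))\}\in\F^K\subseteq\mathcal G .
\]
If $\beta\in F$, then $z\in E'_\beta$ by Lemma \ref{inside}. As $z\in D$, this
gives $z\notin E_\beta$. Thus $F\subseteq Y$, and $Y\in\mathcal G$.

Now suppose that $Y\subseteq\omega_1$ is in $V_1[z]$ but not in $\F^z$. Choose a
sequence $\langle E_\beta:\beta<\omega_1\rangle$ of Borel sets in $V_1$ such that
\[
\omega_1\setminus Y=\{\beta:z\in E_\beta\}.
\]
We will find a set $Y'\in V_1[K]$ which is disjoint from $Y$ and meets every
member of $\F^K$. This implies $Y\notin\mathcal G$, since otherwise
$\omega_1\setminus Y'\in\mathcal G\cap V_1[K]=\F^K$.

Work in $V_1$. For each ultrafilter $\U\supseteq\F$, let $\rho_{\U}:X\to[0,1]$ be
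a Borel function representing the weak$^*$ limit of $1_{E_\beta}$ along $\U$. As
the measure algebra is ccc, there are such ultrafilters $\U_m$, for $m<\omega$,
with the property that every $\rho_{\U}$ vanishes almost everywhere on
\[
D_0=\{x\in X:\rho_{\U_m}(x)=0\text{ for all }m\}.
\]
Then $\mu(D_0\cap E_\beta)$ tends to $0$ along every ultrafilter extending $\F$,
and hence along $\F$. Since $Y\notin\F^z$, we have $z\notin D_0$. So we can fix an
ultrafilter $\U\supseteq\F$ of $V_1$ and an integer $k\geq1$ such that
\[
z\in D=\{x\in X:\rho_{\U}(x)\geq1/k\}.
\]

For $j<\omega$, $s\in\prod_{i<j}n_i$ and $S\subseteq\prod_{i<j}n_i$, define the
following objects in $V_1$:
\begin{itemize}
\item $E_{\beta,s}=\{y\in X_j:s\cat y\in E_\beta\}$,
\item $u^s\in\W_j$ is the weak limit of $w(E_{\beta,s})$ along $\U$,
\item $T_{j,S}$ is the set of $y\in X_j$ such that
$\{s'\in\prod_{i<j}n_i:s'\cat y\in D\}=S$.
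\end{itemize}
Note that $u^s_\emptyset(y)=\rho_{\U}(s\cat y)$ for almost every $y$.

\begin{claim}\label{allstems}
There are $j$ and $S$ such that, for $h=\langle H_i:i<j\rangle$, the filter $K$
keeps $(h,w(T_{j,S}))$ and keeps $(h,u^s)$ for every $s\in S$.
\end{claim}

\begin{proof}
Let $(h,v)$ be any condition with $j=|h|\geq k$. The sets $T_{j,S}$ partition
$X_j$ into at most $2^{N_j}$ pieces. So for some $S$,
\[
\int_{T_{j,S}}v_\emptyset\,d\mu\geq\theta_j2^{-N_j}.
\]
For $s\in S$ we have $u^s_\emptyset\geq1/k$ almost everywhere on $T_{j,S}$. Hence
the weight $v'=v\cdot w(T_{j,S})\cdot\prod_{s\in S}u^s$ satisfies
\[
\|v'\|\geq\theta_j(2k)^{-N_j}\geq\eps_j .
\]
By $(*)$ there is a condition below $(h,v')$. Now use the genericity of $K$.
\end{proof}

Fix $j$, $S$ and $h$ as in Claim \ref{allstems}, and write $z=s\cat y$ with
$|s|=j$. By Lemma \ref{inside}, $y\in T_{j,S}$. As $z\in D$, it follows that
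$s\in S$, so $K$ keeps $(h,u^s)$. By Lemma \ref{positive}, the set
\[
Y'=\{\beta:K\text{ keeps }(h,w(E_{\beta,s}))\}\in V_1[K]
\]
meets every member of $\F^K$. If $\beta\in Y'$, then $y\in E_{\beta,s}$ by Lemma
\ref{inside}, that is, $z\in E_\beta$. So $Y'$ is disjoint from $Y$, as required.
\end{proof}

We return to $V$, and check that forcing with $\A$ stays inside the class of
Section \ref{class}.

\begin{lemma}\label{step}
Let $B$ be a filtered algebra, let $r\geq 1$, and let $\dot{\bar n}$ be a $B$-name
for a sequence of integers $\geq2$. Let $B'=\RO(B*\dot\A(r,\dot{\bar n}))$, and
let $\dot\F^{B'}_M$ be a name for $(\F^B_M)^K$. Then $B'$ is a filtered algebra
and $B\sqsubseteq B'$.
\end{lemma}

\begin{proof}
A condition of $\A$ is coded by a real, and $B$ is ccc of size at most $\kappa$.
So we may regard $B*\dot\A$ as a forcing notion of size at most
$\kappa^{\aleph_0}=\kappa$. Exactness of the inclusion, and hence (F1), follows
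from Lemma \ref{positive}. By Lemma \ref{dense}, it remains to verify (F2) for a
sequence $\langle(b_\beta,\dot a_\beta):\beta<\omega_1\rangle$ from $B*\dot\A$.

Topologize $\A$ by using the discrete topology on trunks and the strong topology
on weights. Let $\langle\dot O_m:m<\omega\rangle$ be $B$-names for a countable
base. For almost all $M$, the conclusion of (F2) holds in $B$ for
$\langle b_\beta\rangle_\beta$ and for each of the sequences of Boolean values
$\langle[\![\dot a_\beta\in\dot O_m]\!]\rangle_\beta$.

Fix such an $M$, let $\delta=\delta_M$, and let $G*K$ be generic with
$(b_\delta,\dot a_\delta)\in G*K$. Write $a_\delta=(h,w)$. By the choice of $M$,
the conditions $a_\beta$ converge to $a_\delta$ along $\F^B_M$, and
\[
F=\{\beta:b_\beta\in G\text{ and the trunk of $a_\beta$ is }h\}\in\F^B_M .
\]
Let $w^\beta$ be the weight of $a_\beta$ if $\beta\in F$, and let $w^\beta=w$
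otherwise. Then $(h,w,\langle w^\beta\rangle_\beta)$ is a convergent family in
$V[G]$, and $K$ keeps $(h,w)$. So $\{\beta\in F:a_\beta\in K\}\in(\F^B_M)^K$. For
every $\beta$ in this set, $(b_\beta,\dot a_\beta)\in G*K$.
\end{proof}

\section{The polarized partition property together with $\DC_\kappa$}\label{model}

In this section we prove Theorems \ref{t1} and \ref{t2}. We first add a generic
chain of filtered algebras, and then force with its union. From now on, the
underlying set of a filtered algebra is taken to be a subset of $\kappa^+$. The
algebras produced by the previous lemmas are replaced by isomorphic copies when
necessary.

\begin{definition}
Let $B$ be a filtered algebra.
\begin{enumerate}
\item $\mathbb T_B$ is the set of chains $t=\langle B_\xi:\xi\leq\gamma\rangle$
with $\gamma<\kappa^+$ and $B_0=B$, ordered by end extension. We write
$\last(t)=B_\gamma$.
\item $\mathbb P_B$ is the set of pairs $(t,b)$ with $t\in\mathbb T_B$ and
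$0\neq b\in\last(t)$. We let $(t',b')\leq(t,b)$ iff $t'$ end extends $t$ and
$b'\leq b$.
\end{enumerate}
\end{definition}

By Lemma \ref{limit}, decreasing sequences of length at most $\kappa$ in
$\mathbb T_B$ have lower bounds. So $\mathbb T_B$ adds no $\kappa$-sequences of
ordinals, and its generic object is a chain $T=\langle B_\xi:\xi<\kappa^+\rangle$.
In $V[T]$, every subset of $\mathbb B=\bigcup_{\xi<\kappa^+}B_\xi$ of size at most
$\kappa$ is included in some $B_\xi$ and belongs to $V$. Hence $\mathbb B$ is a
ccc complete Boolean algebra, and each $B_\xi$ is a complete subalgebra of it.

The forcing $\mathbb P_B$ is dense in $\mathbb T_B*\dot{\mathbb B}$. We denote its
generic extension by $V[T][G]$, where $G\subseteq\mathbb B$, and put
$G_\xi=G\cap B_\xi$.

\begin{lemma}\label{basic}
Let $V[T][G]$ be a $\mathbb P_B$-generic extension.
\begin{enumerate}
\item[(a)] Cardinals $\leq\kappa^+$ are preserved, and every $\kappa$-sequence of
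ordinals in $V[T][G]$ belongs to $V[G_\xi]$ for some $\xi<\kappa^+$.
\item[(b)] Let $\xi<\kappa^+$, and let $i:B^*\to B_\xi$ be an injective exact map
in $V$, where $B^*$ is filtered. Then $V[T][G]$ is also a $\mathbb P_{B^*}$-generic
extension of $V$, in which the generic filter on $B^*$ is $i^{-1}[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). Cardinals $\leq\kappa^+$ are preserved by the closure of $\mathbb T_B$ and
the ccc of $\mathbb B$. A $\mathbb B$-name for a $\kappa$-sequence of ordinals is
given by $\kappa$ many countable antichains labeled by ordinals. So it is a
$B_\xi$-name for some $\xi$, and it lies in $V$.

(b). Deleting an initial part of the chains gives an isomorphism between
$\mathbb P_B$ below $(t,1)$ and $\mathbb P_{\last(t)}$. So $V[T][G]$ is a
$\mathbb P_{B_\xi}$-generic extension, with the same $G$. Let $\sigma$ be a
permutation of $\kappa^+$ such that $\sigma\circ i$ is the identity on $B^*$, and
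let $D$ be the copy of $B_\xi$ under $\sigma$. Then $B^*\sqsubseteq D$, and
$\sigma$ induces an isomorphism from $\mathbb P_{B_\xi}$ onto $\mathbb P_D$. In
turn, $\mathbb P_D$ is isomorphic to $\mathbb P_{B^*}$ below
$(\langle B^*,D\rangle,1)$. The resulting generic filter on $B^*$ is
$\sigma[G]\cap B^*=i^{-1}[G]$.
\end{proof}

The next lemma plays the role of the homogeneity of the L\'evy collapse in
Solovay's proof.

\begin{lemma}\label{decide}
Let $C$ be a complete Boolean algebra with names
$\langle\dot\F^C_M:M\in\mathcal S\rangle$, let $\tau$ be a $C$-name, and let
$\varphi(x)$ be a formula of set theory. There is $c\in C$ such that for every
filtered algebra $B$, every exact $e:C\to B$ and every $\mathbb P_B$-generic
extension $V[T][G]$,
\[
V[T][G]\models\varphi\big(\tau[e^{-1}[G]]\big)\quad\Longleftrightarrow\quad
c\in e^{-1}[G].
\]
\end{lemma}

\begin{proof}
Consider pairs $(e,b)$, where $e$ is an exact map from $C$ into some filtered
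algebra $B$ and $0\neq b\in B$. Call $(e,b)$ \emph{positive} if
$(\langle B\rangle,b)$ forces $\varphi(\tau[e^{-1}[\dot G]])$ in $\mathbb P_B$, and
\emph{negative} if it forces the negation. Let
\[
c=\bigvee\{\pi_e(b):(e,b)\text{ is positive}\}.
\]

\begin{claim}
If $(e_1,b_1)$ is negative, then $c\wedge\pi_{e_1}(b_1)=0$.
\end{claim}

\begin{proof}
Otherwise $\pi_{e_0}(b_0)\wedge\pi_{e_1}(b_1)\neq0$ for some positive $(e_0,b_0)$.
Let $B^l$ be the target of $e_l$, and take $D$, $i_0$, $i_1$ and $d$ as in Lemma
\ref{amalgam}. Let $V[T][G]$ be a $\mathbb P_D$-generic extension with $d\in G$. By
Lemma \ref{basic}(b), for each $l<2$ this model is a $\mathbb P_{B^l}$-generic
extension in which the generic filter on $B^l$ is $i_l^{-1}[G]$. This filter
contains $b_l$. As $d\in G$, the filter $G_C=e_l^{-1}[i_l^{-1}[G]]$ does not depend
on $l$. So $\varphi(\tau[G_C])$ is both true and false in $V[T][G]$, which is
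absurd.
\end{proof}

Now let $B$, $e$ and $V[T][G]$ be as in the lemma. Some $(t,b)$ in the generic
filter decides the statement in question. Regard $e$ as an exact map into
$\last(t)$. Then $(e,b)$ is positive or negative, according to the decision, and
$\pi_e(b)\in e^{-1}[G]$. In the first case $c\in e^{-1}[G]$. In the second case
$c\notin e^{-1}[G]$, by the claim.
\end{proof}

\begin{theorem}\label{definable}
$\mathbb P_{\mathbf 2}$ forces the following. If $r\geq1$, $n_i\geq2$ for
$i<\omega$, and $f:\prod_{i<\omega}n_i\to r$ is definable from a $\kappa$-sequence
of ordinals, then $f$ is constant on $\prod_{i<\omega}H_i$ for some large sets
$H_i\subseteq n_i$.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{basic}(a), there are $r$, a formula $\varphi$, a
condition $(t,b)$, and names $\dot a$ and $\dot{\bar n}$ in the algebra
$B=\last(t)$, such that $(t,b)$ forces that
\[
f(z)=l\quad\Longleftrightarrow\quad\varphi(\dot a,z,l)
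\]
defines a counterexample on $X=\prod_i\dot n_i$. We may assume that $B$ forces
$\dot{\bar n}$ to be a sequence of integers $\geq2$.

Let $C$ be the completion of the iteration of $B$ with the measure algebra of $X$.
A generic filter for $C$ is given by a generic $G_B\subseteq B$ and a real
$z\in X$ which is random over $V[G_B]$. Let $\dot\F^C_M$ be a name for
$(\F^B_M)^z$, as in Definition \ref{Fz} with $V_1=V[G_B]$.

For $l<r$, apply Lemma \ref{decide} to $\varphi$ and the $C$-name for $(a,z,l)$,
and let $c_l\in C$ be the result. There is a $B$-name $\dot D_l$ for a Borel
subset of $X$ such that $c_l$ belongs to the generic filter given by $(G_B,z)$ iff
$z\in\dot D_l[G_B]$. In $V[G_B]$, let $f_0(z)$ be the least $l$ with $z\in D_l$,
and let $f_0(z)=0$ if there is none. Then $f_0:X\to r$ is Borel, so it is constant
on a Borel set $E$ with $\mu(E)\geq1/r=\theta_0$. Thus $(\emptyset,w(E))$ is a
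condition of $\A(r,\bar n)$. Let $\dot E$ be a $B$-name for such a set.

Let $B'\sqsupseteq B$ be the algebra of Lemma \ref{step}. Take a
$\mathbb P_{\mathbf 2}$-generic extension $V[T][G]$ whose generic filter contains
\[
\Big(t\cat\langle B'\rangle,\ \big(b,(\emptyset,w(\dot E))\big)\Big),
\]
and let $\langle H_i:i<\omega\rangle$ be the large sets added by $B'$.

\begin{claim}
In $V[T][G]$, $f(z)=f_0(z)$ for every $z\in\prod_{i<\omega}H_i$.
\end{claim}

\begin{proof}
By Lemma \ref{basic}(a), $z\in V[G_\eta]$ for some $\eta$ with
$B'\sqsubseteq B_\eta$. Choose a $B_\eta$-name $\dot z$ for $z$ such that $1$
forces $\dot z\in\prod_i\dot H_i$. By Lemma \ref{inside}, $\dot z$ is forced to be
random over $V[\dot G\cap B]$. Hence
\[
e(c)=[\![c\text{ belongs to the generic filter given by }(\dot G\cap B,\dot z)]\!]
\]
defines, in $V$, a complete homomorphism $e:C\to B_\eta$.

We check that $e$ is exact. Let $M\in\mathcal S$, and let $G'\subseteq B_\eta$ be
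any generic filter. Put $V_1=V[G'\cap B]$, write $V[G'\cap B']=V_1[K]$, and let
$z'=\dot z[G']$. Since $B'\sqsubseteq B_\eta$, we have
$\F^{B_\eta}_M\cap V_1[K]=(\F^B_M)^K$. So Lemma \ref{trace} gives
$\F^{B_\eta}_M\cap V_1[z']=(\F^B_M)^{z'}$, as required.

By Lemma \ref{basic}(b), $V[T][G]$ is a $\mathbb P_{B_\eta}$-generic extension. By
the choice of $c_l$, for every $l<r$ we get
\[
f(z)=l\quad\Longleftrightarrow\quad c_l\in e^{-1}[G]
\quad\Longleftrightarrow\quad z\in D_l .
\]
Thus $f(z)=f_0(z)$.
\end{proof}

By Lemma \ref{inside}, $\prod_iH_i\subseteq E$ in $V[T][G]$. As $f_0$ is constant
on $E$, the claim shows that $f$ is constant on $\prod_iH_i$. This contradicts the
choice of $(t,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Replacing $\kappa$ by $\kappa^{\aleph_0}$, we may assume that
$\kappa=\kappa^{\aleph_0}$. In a $\mathbb P_{\mathbf 2}$-generic extension, let $N$
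be the class of sets which are hereditarily definable from $\kappa$-sequences of
ordinals. As in \cite{So}, $N$ is an inner model of $\ZF$. It contains all reals,
and it is closed under $\kappa$-sequences, since $\kappa$ many parameters can be
combined into one. The extension satisfies choice, so $N\models\DC_\kappa$. Every
coloring in $N$ is covered by Theorem \ref{definable}, and the resulting sequence
$\langle H_i:i<\omega\rangle$ belongs to $N$. Cardinals $\leq\kappa^+$ are
preserved by Lemma \ref{basic}(a).
\end{proof}

\begin{corollary}\label{cor}
The following hold in the model of Theorem \ref{t1}.
\begin{enumerate}
\item[(a)] For all $r$ and $\bar m$ there is $\bar n$, primitive recursive in
$\bar m$, such that $\bar n\rightarrow(\bar m)_r$.
\item[(b)] For all $r$ and $\bar m$ there is $\bar n$ such that every
$f:\prod_in_i\to r$ is constant on a product $\prod_iP_i$, where $P_i\subseteq n_i$
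is an arithmetic progression of length $m_i$.
\item[(c)] Every finite coloring of $(2^\omega)^\omega$ is constant on a product of
perfect sets.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\eps_i$ depends only on $r,n_0,\dots,n_{i-1}$, we can choose the $n_i$
recursively. For (a), take $n_i=\lceil2m_i/\eps_i\rceil$. For (b), use
Szemer\'edi's theorem \cite{Sz} to choose $n_i$ such that every subset of $n_i$ of
density at least $\eps_i/2$ contains an arithmetic progression of length $m_i$.

For (c), take $\bar n$ as in (a) with all $m_i=2$, and partition $\omega$ into
infinite sets $I_k$, for $k<\omega$. Each $\prod_{i\in I_k}n_i$ is homeomorphic to
$2^\omega$. This identifies $\prod_in_i$ with $(2^\omega)^\omega$, and a product of
two-element sets becomes a product of perfect sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Given a model of $\ZF$, apply Theorem \ref{t1} over its constructible universe with
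$\kappa=\aleph_1$, and use Corollary \ref{cor}(a). The converse is trivial.
\end{proof}

\begin{remark}
In the model just described $\omega_1=\omega_1^L$, and by \cite{Sh176} there is a
set of reals which is not Lebesgue measurable. Theorem \ref{definable} also shows
that $\ZFC+\omega_1=\omega_1^L$ is consistent with the bounded polarized partition
property for all projective colorings.
\end{remark}

The proof of Lemma \ref{trace} uses weak compactness in $L^\infty(\mu)$, so it does
not cover arbitrary submeasures. This leaves the following open.

\begin{question}
Is an inaccessible cardinal needed to make the partition theorem for products of
finite sets with submeasures from \cite{SZ} hold for all colorings, in
$\ZF+\DC$?
\end{question}

\end{document}
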